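\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\title{A Short Proof of the Morse Local-to-Global Property for Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perlmutter proved that graph products of infinite Morse local-to-global groups are Morse local-to-global, using relatively hierarchically hyperbolic spaces. We give a short proof from the normal form theorem for graph products. When there are no isolated vertices, a local Morse quasi-geodesic crosses a chain of cosets of star subgroups. Any path with the same endpoints must cross the same chain, and it is long unless it often does so near the original path. We also give a direct proof for free products, which accounts for the isolated vertices.
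\end{abstract}

\maketitle

\section{Introduction}

In a hyperbolic space, being a quasi-geodesic can be checked at a fixed scale, and quasi-geodesics with common endpoints stay close together \cite{Gromov}. In a general space, the quasi-geodesics with the second property are called \emph{Morse}. Russell, Spriano, and Tran \cite{RST} call a space \emph{Morse local-to-global} if being a Morse quasi-geodesic can be checked at a fixed scale. Examples include $\mathrm{CAT}(0)$ groups and mapping class groups \cite{RST}, as well as injective spaces \cite{SZ}. The property yields combination theorems for stable subgroups \cite{RST} and regular languages of Morse geodesics \cite{CRSZ}.

The class of Morse local-to-global groups is closed under free and direct products, and \cite[Question 3]{RST} asks about graph products. Perlmutter gave the following answer, for which this paper provides a new proof.

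\begin{thm}[{\cite[Theorem 1.1]{Per}}]
\label{main}
Every graph product of infinite Morse local-to-global groups is Morse local-to-global.
\end{thm}

As in \cite{Per}, the central case needs no geometric hypothesis on the vertex groups.

\begin{thm}[{\cite[Corollary 5.3]{Per}}]
\label{no isolated}
Every graph product of infinite finitely generated groups over a finite graph without isolated vertices is Morse local-to-global.
\end{thm}

The proof in \cite{Per} starts from the relatively hierarchically hyperbolic structure of Berlyne--Russell \cite{BR}. It extends the maximization procedure of Abbott--Behrstock--Durham \cite{ABD} to such structures, and shows that the resulting hyperbolic space detects Morse quasi-geodesics. It then applies two theorems of \cite{RST}, on Morse detectable spaces and on relatively hyperbolic groups. We use none of these results, and we do not reprove the theorems of \cite{Per} on hierarchies and detectability. Our only inputs are Green's normal form theorem and the quasi-isometry invariance of the Morse local-to-global property, which lets us choose the generating set.

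The proof of Theorem \ref{no isolated} takes place in the Cayley graph. Call a coset of the star subgroup of a vertex a \emph{wall}. Any two points are joined by a geodesic covered by walls that no path between the two points can avoid. A wall is a product of two infinite groups, so a Morse geodesic leaves it quickly. It follows that walls through distant points of a Morse geodesic diverge linearly from each other. Along a local Morse quasi-geodesic we can therefore choose a sequence of walls, each of which separates its two neighbors and diverges from the next. These are local conditions, but they force every path with the same endpoints to cross all of the walls in order. A count of lengths finishes the proof.

The model for this argument is the use of strongly separated walls in right-angled Artin groups by Behrstock--Charney \cite{BC}, together with the description by Charney--Sultan \cite{CS} of contracting geodesics in cube complexes through sequences of separated hyperplanes. Our walls are the hyperplane carriers in Genevois's quasi-median graph \cite{Gen}. Balasubramanya--Chesser--Kerr--Mangahas--Trin \cite{BCKMT} use these hyperplanes to characterize the stable subgroups of the groups in Theorem \ref{no isolated}. General criteria for the Morse local-to-global property have recently been found by Abbott--Zbinden \cite{AZ} and Dru\c{t}u--Spriano--Zbinden \cite{DSZ}; these are not needed here.

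\subsection*{Outline}

Section \ref{sec background} contains the definitions, two routine lemmas on quasi-geodesics, and the normal form theorem. Section \ref{sec walls} shows that walls separate and diverge. Section \ref{sec chains} carries out the count of lengths. In Section \ref{sec MLTG} we prove Theorem \ref{no isolated}, treat free products, and deduce Theorem \ref{main}.

\section{Background}
\label{sec background}

\subsection{The Morse Local-to-Global Property}

Throughout, $G$ is a finitely generated group with a word metric $d$, and $|g|=d(1,g)$. We follow the definitions of \cite{RST}.

\begin{definition}
Let $I\subseteq\mathbb{R}$ be a closed interval. A map $\gamma\colon I\to G$ is a \emph{$(\lambda,\varepsilon)$-quasi-geodesic} if
$$\tfrac{1}{\lambda}|s-t|-\varepsilon\leq d(\gamma(s),\gamma(t))\leq\lambda|s-t|+\varepsilon\qquad\text{for all }s,t\in I.$$
Let $M\colon[1,\infty)\times[0,\infty)\to[0,\infty)$ be a function, called a \emph{Morse gauge}. We say that $\gamma$ is \emph{$M$-Morse}, or an \emph{$(M;\lambda,\varepsilon)$-Morse quasi-geodesic}, if in addition, for all $s<t$, every $(k,c)$-quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ is within Hausdorff distance $M(k,c)$ of $\gamma|_{[s,t]}$.
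\end{definition}

\begin{definition}
A map $\gamma\colon I\to G$ is an \emph{$(L;\lambda,\varepsilon)$-local quasi-geodesic} if its restrictions to intervals of length at most $L$ are $(\lambda,\varepsilon)$-quasi-geodesics. If these restrictions are also $M$-Morse, then $\gamma$ is an \emph{$(L;M;\lambda,\varepsilon)$-local Morse quasi-geodesic}. The group $G$ is \emph{Morse local-to-global} if for all $M,\lambda,\varepsilon$ there exist $L,M',\lambda',\varepsilon'$ such that every $(L;M;\lambda,\varepsilon)$-local Morse quasi-geodesic is an $(M';\lambda',\varepsilon')$-Morse quasi-geodesic.
\end{definition}

It suffices to check this for compact $I$. The property is a quasi-isometry invariant \cite{RST}, so it does not depend on the generating set, or on whether we use $G$ or its Cayley graph. The next lemma is a standard fact; compare \cite[Lemma 2.8]{RST}.

\begin{lemma}
\label{nearby}
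Given $M,\lambda,\varepsilon,R,k,c$, there is a gauge $M'$ with the following property. Every $(k,c)$-quasi-geodesic $\alpha$ whose endpoints lie within $R$ of an $(M;\lambda,\varepsilon)$-Morse quasi-geodesic $\gamma$ is $M'$-Morse.
\end{lemma}

\begin{proof}
Let $\eta$ be a $(k',c')$-quasi-geodesic with endpoints within $r$ of $\gamma(s)$ and $\gamma(t)$. Redefining $\eta$ at its endpoints gives a $(k',c'+2r)$-quasi-geodesic from $\gamma(s)$ to $\gamma(t)$. So the Hausdorff distance from $\eta$ to the part of $\gamma$ between $s$ and $t$ is bounded in terms of $M,\lambda,\varepsilon,k',c',r$. (If $s=t$ or the domain of $\eta$ is a point, this holds because both sets have bounded diameter.)

Taking $\eta=\alpha$ shows that $\alpha$ lies in a bounded neighborhood of $\gamma$. Now apply the observation to a subsegment of $\alpha$ and to any quasi-geodesic with the same endpoints. Both are close to the same part of $\gamma$, and hence to each other.
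\end{proof}

\subsection{Taut Paths}

A \emph{path} is a finite sequence $\alpha=(\alpha_0,\dots,\alpha_m)$ in $G$ whose consecutive terms are adjacent in the Cayley graph. Its \emph{length} is $m$. A subset of $G$ is \emph{connected} if any two of its points are joined by a path inside it.

\begin{definition}
A path $\alpha$ is \emph{$k$-taut} if $j-i\leq k\cdot d(\alpha_i,\alpha_j)$ for all $i\leq j$. A \emph{geodesic} is a $1$-taut path.
\end{definition}

A taut path never repeats a vertex. We regard a path as the map $t\mapsto\alpha_{\lfloor t\rfloor}$ on $[0,m]$, so that a $k$-taut path is a $(k,1)$-quasi-geodesic. Conversely, quasi-geodesics can be replaced by taut paths. The following is a local version of the usual taming lemma \cite[Lemma III.H.1.11]{BH}.

\begin{lemma}
\label{taming}
For all $\lambda,\varepsilon$ there is $k\geq1$ such that the following holds for $k\leq L\leq\infty$. If $\gamma\colon[a,b]\to G$ is an $(L;\lambda,\varepsilon)$-local quasi-geodesic, then there are a path $\beta=(\beta_0,\dots,\beta_n)$ from $\gamma(a)$ to $\gamma(b)$ and times $a=t_0\leq\dots\leq t_{n+1}=b$ such that
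\begin{enumerate}
\item for each $j\leq n$, we have $t_{j+1}-t_j\leq k$, and $\gamma([t_j,t_{j+1}])$ lies within $k$ of $\beta_j$;
\item every subpath of $\beta$ of length at most $L/k$ is $k$-taut.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=\lceil\lambda+\varepsilon\rceil$ and $m=c\lceil b-a\rceil$, and put $s_i=\min\{a+i/c,b\}$ for $0\leq i\leq m$. Set $z_i=\gamma(s_i)$ when $c$ divides $i$. Consecutive such points are at most $c$ apart. Interpolating along geodesics, with pauses if necessary, gives $z_0,\dots,z_m$ with $d(z_i,z_{i+1})\leq1$ and $d(z_i,\gamma(s_i))\leq2c$. Since $s_{i'}-s_i\geq(i'-i)/c-1$ for $i\leq i'$, there is an integer $C=C(\lambda,\varepsilon)\geq1$ such that
\begin{equation}
\label{eq lazy}
i'-i\leq C\bigl(d(z_i,z_{i'})+1\bigr)\qquad\text{whenever }0\leq i'-i\leq L.
\end{equation}

Let $k=2C+3c$. We now erase loops. Put $i_0=0$. Given $i_j$, let $i\leq\min\{m,i_j+L\}$ be the largest index with $z_i=z_{i_j}$. Then $i\leq i_j+C$ by \eqref{eq lazy}. If $i=m$, stop and set $n=j$; otherwise put $i_{j+1}=i+1$. Define $\beta_j=z_{i_j}$ and $t_j=s_{i_j}$ for $j\leq n$. Then $t_{j+1}-t_j\leq(C+1)/c$, which gives (1).

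If $0<j'-j\leq L/k$, then $i_{j'}-i_j\leq L$, so $\beta_{j'}\neq\beta_j$ by the maximality of $i$. In particular $\beta$ is a path. Moreover, \eqref{eq lazy} gives $j'-j\leq i_{j'}-i_j\leq2C\,d(\beta_j,\beta_{j'})$, which is (2).
\end{proof}

By the case $L=\infty$, every $(\lambda,\varepsilon)$-quasi-geodesic segment is within Hausdorff distance $k$ of a $k$-taut path with the same endpoints. Hence the Morse property can be tested on taut paths.

\begin{cor}
\label{test}
Let $\gamma$ be a quasi-geodesic and $N$ a function. Suppose that for all $s<t$ and all $k$, every $k$-taut path from $\gamma(s)$ to $\gamma(t)$ is within Hausdorff distance $N(k)$ of $\gamma|_{[s,t]}$. Then $\gamma$ is Morse, with a gauge depending only on $N$.
\end{cor}

\subsection{Graph Products}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G_v$, for $v\in V$, be finitely generated groups. The \emph{graph product} $G$ is obtained from the free product of the $G_v$ by making $G_v$ and $G_w$ commute whenever $v$ and $w$ are adjacent. We generate $G$ by a union of finite generating sets $S_v\subseteq G_v-\{1\}$. For $A\subseteq V$, let $G_A$ be the subgroup generated by the $G_v$ with $v\in A$. The \emph{link} $\lk(v)$ is the set of neighbors of $v$, and the \emph{star} is $\st(v)=\{v\}\cup\lk(v)$.

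A \emph{word} is a sequence $g_1\cdots g_n$ of \emph{syllables} $g_i\in G_{v_i}$; we say that $g_i$ is \emph{at} $v_i$. There are three \emph{moves} on words: deleting a trivial syllable, merging consecutive syllables at the same vertex, and \emph{shuffling}, which swaps consecutive syllables at adjacent vertices. A word is \emph{reduced} if it has no trivial syllable, and no two syllables at the same vertex $v$ have only syllables at vertices of $\lk(v)$ between them.

\begin{thm}[{\cite[Theorem 3.9]{Green}; see also \cite{HW}}]
\label{normal form}
Every word can be turned into a reduced word by moves. Any two reduced words for the same element differ by shuffles.
\end{thm}

Moves do not increase $\sum_i|g_i|_{S_{v_i}}$, and shuffles preserve it. Therefore
\begin{equation}
\label{eq length}
|g_1\cdots g_n|=\sum_i|g_i|_{S_{v_i}}\qquad\text{for every reduced word }g_1\cdots g_n.
\end{equation}
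Moves also introduce no new vertices, so reduced words for elements of $G_A$ use only vertices of $A$. It follows that $G_A$ is isometrically embedded in $G$, and that $G_{\st(v)}=G_v\times G_{\lk(v)}$ carries the sum of the word metrics of its two factors.

\section{Walls in a Graph Product}
\label{sec walls}

In this section $G$ is a graph product. A \emph{wall} is a coset $gG_{\st(v)}$ with $g\in G$ and $v\in V$. Walls are connected, and every element of $G$ lies in a wall.

\subsection{Separation}

We first find walls that a path cannot avoid.

\begin{lemma}
\label{separate}
Any $x,y\in G$ are joined by a geodesic, each vertex of which lies in a wall that meets every path from $x$ to $y$.
\end{lemma}

\begin{proof}
We may assume $x\neq y$. To a word $g_1\cdots g_n$ for $x^{-1}y$, attach the walls
$$xg_1\cdots g_{i-1}G_{\st(v_i)},\qquad 1\leq i\leq n.$$
A shuffle does not change this set of walls, since each of the two swapped syllables lies in the star subgroup of the other. Merging and deleting create no new walls. By Theorem \ref{normal form}, the walls attached to a reduced word for $x^{-1}y$ are therefore attached to every word for $x^{-1}y$. A path from $x$ to $y$ spells such a word, with one syllable for each edge, and it meets all the walls attached to that word.

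Now spell each syllable of a reduced word for $x^{-1}y$ by a geodesic in its vertex group. The resulting path is a geodesic by \eqref{eq length}, and it is covered by the attached walls.
\end{proof}

\subsection{Divergence}

Distances between two walls are computed by a double coset factorization. Factorizations of this kind are standard in the study of parabolic subgroups; compare \cite[Section 3]{AM}.

\begin{lemma}
\label{double coset}
Let $A,B\subseteq V$ and $g\in G$. We can write $g=aub$, with $a\in G_A$, $b\in G_B$, and $|g|=|a|+|u|+|b|$, so that either $u\in G_{\lk(v)}$ for some $v\in V$, or
$$|a'ub'|=|a'|+|u|+|b'|\qquad\text{for all }a'\in G_A,\ b'\in G_B.$$
\end{lemma}

\begin{proof}
Among factorizations $g=aub$ with $a\in G_A$, $b\in G_B$, and $|g|=|a|+|u|+|b|$, choose one with $|u|$ minimal. No reduced word for $u$ begins with a syllable at a vertex of $A$, since that syllable could be transferred to $a$. Likewise, none ends with a syllable at a vertex of $B$.

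Concatenate reduced words for $a'$, $u$, and $b'$. If the result is reduced, the equality follows from \eqref{eq length}. Otherwise, two syllables at some vertex $v$ have only syllables at vertices of $\lk(v)$ between them, and they come from different factors. They cannot come from $a'$ and $u$, since then $v\in A$ and the second could be shuffled to the front of $u$. Similarly, they cannot come from $u$ and $b'$. So they come from $a'$ and $b'$, and $u\in G_{\lk(v)}$.
\end{proof}

For the rest of this section, assume that the vertex groups are infinite and that $\Gamma$ has no isolated vertices. Then $G_v$ and $G_{\lk(v)}$ are both infinite for every $v$. This is used only in the next lemma, which is the familiar detour in a direct product.

\begin{lemma}
\label{detour}
An $M$-Morse geodesic whose endpoints lie in a common wall has length at most $M(10,1)$.
\end{lemma}

\begin{proof}
After translating, the wall is a product $P\times Q$ of infinite groups with the sum metric, and the geodesic runs from $(1,1)$ to $(g,h)$. Let $n=|g|+|h|$ be its length. By symmetry, assume $|g|\geq n/2>0$. Choose $z\in Q$ with $|z|=2n$, and let $\alpha$ be a path with three geodesic legs
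$$(1,1)\to(1,z)\to(g,z)\to(g,h).$$
Its length is at most $5n$. Any two consecutive legs form a geodesic, and the first and third legs are at least $n/2$ apart. So $\alpha$ is $10$-taut. The given geodesic lies within $n$ of $(1,1)$, so it is at distance at least $n$ from $(1,z)$. Hence $n\leq M(10,1)$.
\end{proof}

Together, the last two lemmas show that walls along a Morse geodesic diverge.

\begin{prop}
\label{diverge}
Let $D=M(10,1)$. Suppose that $d(p,q)>3D$ and that every geodesic from $p$ to $q$ is $M$-Morse. If $W\ni p$ and $W'\ni q$ are walls, then
$$d(x,y)\geq d(x,p)+d(p,q)-3D\qquad\text{for all }x\in W,\ y\in W'.$$
\end{prop}

\begin{proof}
Write $W=pG_A$ and $W'=qG_B$, and factor $p^{-1}q=aub$ as in Lemma \ref{double coset}. Some geodesic from $p$ to $q$ passes through $pa\in W$ and then $pau\in W'$. These points cut it into three $M$-Morse geodesics. Lemma \ref{detour}, applied to the first and the last, gives $|a|,|b|\leq D$. Thus $|u|\geq d(p,q)-2D>D$, and the same lemma shows that $pa$ and $pau$ lie in no common wall. In particular, $u$ lies in no $G_{\lk(v)}$. Since $x^{-1}y=(x^{-1}pa)\,u\,(bq^{-1}y)$, with outer factors in $G_A$ and $G_B$, Lemma \ref{double coset} gives
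\[
d(x,y)\geq d(x,pa)+|u|\geq\bigl(d(x,p)-D\bigr)+\bigl(d(p,q)-2D\bigr).\qedhere
\]
\end{proof}

\section{Chains of Separating Sets}
\label{sec chains}

The next proposition is the passage from local to global, and it holds in any finitely generated group $G$. Its hypotheses involve at most three consecutive indices. The count in the second half of the proof is a version of the usual argument that divergence implies the Morse property; compare \cite{DMS,CS}.

\begin{prop}
\label{chain}
Let $n\geq1$, and let $x_0,\dots,x_n\in G$ satisfy $d(x_i,x_{i+1})\leq K$. Suppose there are connected sets $H_i\ni x_i$ such that
\begin{itemize}
\item[(a)] for $0<i<n$, every path from $x_{i-1}$ to $x_{i+1}$ meets $H_i$;
\item[(b)] for $0\leq i<n$, we have $d(x,y)>d(x,x_i)$ for all $x\in H_i$ and $y\in H_{i+1}$.
\end{itemize}
Then $d(x_0,x_n)\geq n$, and every $k$-taut path from $x_0$ to $x_n$ is within Hausdorff distance $12k^2K$ of $\{x_0,\dots,x_n\}$.
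\end{prop}

\begin{proof}
By (b), consecutive sets $H_i$ are disjoint. Every path between $H_{i-1}$ and $H_{i+1}$ meets $H_i$, since otherwise we could extend it inside those two connected sets and contradict (a).

Let $\alpha$ be a path of length $m$ from $x_0$ to $x_n$. Prolong it so that it visits every $H_i$, and let $\tau_i$ be the time of the first visit. Then $0=\tau_0<\tau_1$. If $\tau_{i-1}<\tau_i$, then also $\tau_i<\tau_{i+1}$, since otherwise the subpath between the times $\tau_{i-1}$ and $\tau_{i+1}$ would join $H_{i-1}$ and $H_{i+1}$ while missing $H_i$. Hence
$$0=\tau_0<\tau_1<\dots<\tau_n\leq m,$$
and the prolongation was not needed. In particular $m\geq n$, so $d(x_0,x_n)\geq n$.

Now suppose that $\alpha$ is $k$-taut. Redefine $\tau_n=m$, and put $r_i=d(\alpha_{\tau_i},x_i)$. By (b), $\tau_{i+1}-\tau_i>r_i$ for $i<n$. Call an index $i$ \emph{near} if $r_i\leq2kK$. The indices $0$ and $n$ are near. If $i<j$ are near and no index between them is, then
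$$2kK(j-i-1)\leq\tau_j-\tau_i\leq k\cdot d(\alpha_{\tau_i},\alpha_{\tau_j})\leq kK(4k+j-i).$$
This gives $j-i\leq4k+2$, and then $\tau_j-\tau_i\leq kK(8k+2)$. As $r_i\leq2kK$, the part of $\alpha$ between $\tau_i$ and $\tau_j$ lies within $12k^2K$ of $x_i$, and each of $x_i,\dots,x_j$ lies within $8kK$ of $\alpha_{\tau_i}$.
\end{proof}

\section{The Morse Local-to-Global Property for Graph Products}
\label{sec MLTG}

We begin with graphs that have no isolated vertices. Here the sets $H_i$ will be neighborhoods of walls.

\begin{proof}[Proof of Theorem \ref{no isolated}]
Fix $M,\lambda,\varepsilon$, and let $R=M(1,1)$. By Lemma \ref{nearby}, there is a gauge $M'$ such that every geodesic with endpoints within $R$ of an $(M;\lambda,\varepsilon)$-Morse quasi-geodesic is $M'$-Morse. Let $D=M'(10,1)$, choose $T$ with $T/\lambda-\varepsilon>3D+6R$, and set
$$L=4T,\qquad K=2\lambda T+\varepsilon.$$

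Let $\gamma$ be an $(L;M;\lambda,\varepsilon)$-local Morse quasi-geodesic, and let $s<t$ be in its domain with $t-s>L$. Subdivide $s=t_0<\dots<t_n=t$ so that $T\leq t_{i+1}-t_i\leq2T$, and put $x_i=\gamma(t_i)$. Then
$$3D+6R<d(x_i,x_{i+1})\leq K.$$

For $0<i<n$, the segment $\gamma|_{[t_{i-1},t_{i+1}]}$ is $M$-Morse. So the geodesic from $x_{i-1}$ to $x_{i+1}$ given by Lemma \ref{separate} has a vertex $p_i$ within $R$ of $x_i$. Let $W_i\ni p_i$ be a wall that meets every path from $x_{i-1}$ to $x_{i+1}$. For $i\in\{0,n\}$, let $p_i=x_i$ and let $W_i$ be any wall containing it. Let $H_i$ be the closed $R$-neighborhood of $W_i$. These sets are connected, contain the points $x_i$, and satisfy condition (a) of Proposition \ref{chain}.

For condition (b), note that every geodesic from $p_i$ to $p_{i+1}$ is $M'$-Morse, and that $d(p_i,p_{i+1})>3D+4R$. Given $x\in H_i$ and $y\in H_{i+1}$, choose $x'\in W_i$ and $y'\in W_{i+1}$ within $R$ of them. By Proposition \ref{diverge},
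$$d(x,y)\geq d(x',y')-2R>d(x',p_i)+2R\geq d(x,x_i).$$

Proposition \ref{chain} now gives
$$\frac{t-s}{2T}\leq n\leq d(\gamma(s),\gamma(t))\leq nK\leq\frac{K}{T}(t-s).$$
It also shows that every $k$-taut path from $\gamma(s)$ to $\gamma(t)$ is within Hausdorff distance $12k^2K+K$ of $\gamma|_{[s,t]}$. When $t-s\leq L$, bounds of both kinds hold by hypothesis. By Corollary \ref{test}, $\gamma$ is a Morse quasi-geodesic whose constants and gauge depend only on $M,\lambda,\varepsilon$.
\end{proof}

Isolated vertices contribute free factors. The next proposition is a special case of the theorem on relatively hyperbolic groups in \cite[Theorem 5.1]{RST}. We give a direct proof so that the argument is self-contained.

\begin{prop}
\label{free}
If $G_1$ and $G_2$ are Morse local-to-global, then so is $G=G_1*G_2$.
\end{prop}

\begin{proof}
View $G$ as a graph product over two non-adjacent vertices, and call the left cosets of $G_1$ and $G_2$ \emph{pieces}. Each path is a concatenation of \emph{blocks}, its maximal nontrivial subpaths lying in a single piece. If no block is closed, that is, has equal endpoints, then the blocks spell the syllables of a reduced word. There are no shuffles, so Theorem \ref{normal form} and \eqref{eq length} give the following.
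\begin{itemize}
\item[($*$)] For a path from $x$ to $y$ with no closed block, the sequence of pieces and endpoints of its blocks depends only on $x$ and $y$. The distances between the endpoints of the blocks add up to $d(x,y)$.
\end{itemize}

Fix $M,\lambda,\varepsilon$, and let $k$ be as in Lemma \ref{taming}. Let $\gamma\colon[a,b]\to G$ be an $(L;M;\lambda,\varepsilon)$-local Morse quasi-geodesic, where $L\geq2k$ is chosen below. Let $\beta$ and $t_j$ be given by Lemma \ref{taming}. A subpath of $\beta$ of length at most $L/k$ is $k$-taut, and its endpoints are within $k$ of the restriction of $\gamma$ to an interval of length at most $L$. By Lemma \ref{nearby} it is $M_1$-Morse, where $M_1$ does not depend on $L$.

Pieces are isometrically embedded. So any subpath $\delta$ of $\beta$ lying in a piece is an $(L/k-2;M_1;k,1)$-local Morse quasi-geodesic of that piece. By the hypothesis on $G_1$ and $G_2$, there are $M_2,\lambda_2,\varepsilon_2$ such that, for all sufficiently large $L$, every such $\delta$ is an $(M_2;\lambda_2,\varepsilon_2)$-Morse quasi-geodesic of its piece. Fix such an $L$ with $L/k\geq\lambda_2\varepsilon_2$. A closed subpath of $\delta$ has length at most $\lambda_2\varepsilon_2$, so it is taut and hence trivial. Thus $\delta$ repeats no vertex, and the lower quasi-geodesic inequality shows that it is $k_2$-taut for $k_2=\lambda_2(1+\varepsilon_2)$.

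Let $\beta'$ be any subpath of $\beta$. Its blocks are $k_2$-taut, so by ($*$) its length is at most $k_2$ times the distance between its endpoints. Hence $\beta$ is $k_2$-taut. Now let $\alpha$ be a $k'$-taut path with the same endpoints as $\beta'$. By ($*$), each block of $\alpha$ has the same piece and endpoints as the corresponding block of $\beta'$, so the two blocks are within Hausdorff distance $M_2(k',1)$. By Corollary \ref{test}, $\beta$ is Morse with a gauge depending only on $M_2$.

It remains to return to $\gamma$. Given $s<t$, choose $j\leq j'$ with $s\in[t_j,t_{j+1}]$ and $t\in[t_{j'},t_{j'+1}]$. Then $t-s\leq k(j'-j+1)$, so
$$\frac{t-s}{kk_2}-1-2k\leq\frac{j'-j}{k_2}-2k\leq d(\gamma(s),\gamma(t))\leq(\lambda+\varepsilon)(t-s+1),$$
where the last inequality comes from cutting $[s,t]$ into intervals of length at most $1$. Thus $\gamma$ is a quasi-geodesic with the same endpoints as $\beta$, and it is Morse by Lemma \ref{nearby}. None of the resulting constants or gauges depends on $\gamma$.
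\end{proof}

The main theorem follows by combining the two cases.

\begin{proof}[Proof of Theorem \ref{main}]
The graph product is the free product of the graph products over the connected components of $\Gamma$. A component with one vertex gives a Morse local-to-global group by hypothesis. Any other component gives one by Theorem \ref{no isolated}. Repeated application of Proposition \ref{free} completes the proof.
\end{proof}

\end{document}
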